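\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ab}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ini}{in}
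\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vol}{Vol}

\title{\bf Tropicalizing Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Gelfand-Kapranov-Zelevinsky theory of principal determinants from toric varieties to arbitrary varieties, and use it to tropicalize projective duality. For a subvariety $Y$ of a torus and a finite set of monomials, every initial form of the principal determinant is a product of principal determinants indexed by points of $\Trop(Y)$. This identity lifts to conormal cycles. It yields Newton polytopes, vertex coefficients, and a tropical formula for the multiplicities in generic Gr\"obner limits of conormal varieties. We then compute the tropicalization of the dual of any projective variety over the Puiseux series, in every dimension and codimension. The input is the tropical Mather cycle, on which duality is an involution. For a smooth variety with tropically smooth coordinate strata, the tropical dual depends only on the tropicalization. A surface in $\PP^3$ shows that this fails without a hypothesis at the boundary.
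\end{abstract}

\section{Introduction}

The discriminant $\Delta_X$ of a projective variety $X\subset\PP^n$ is rarely small enough to be written down. One asks instead for its Newton polytope and its initial forms. For toric $X$, Gelfand, Kapranov and Zelevinsky study these through the principal $A$-determinant, a product of $\Delta_X$ with discriminants of boundary orbits~\cite[Ch.~10]{GKZ}. Its Newton polytope is the secondary polytope, its vertex coefficients are $\pm\prod\Vol^{\Vol}$, and its initial forms factor over the cells of regular subdivisions. Such factorizations also occur away from the toric setting.

\begin{example}\label{ex: intro line}
On $Y=\C\setminus\{0,1\}$, the function $f=z_0+z_1/y+z_2/(y-1)$ has two distinct zeros unless $z$ is a zero of
$$
E=z_0z_1z_2\bigl((z_1+z_2-z_0)^2+4z_0z_1\bigr).
$$
Replace $z_0$ by $tz_0$ and let $t\to0$. For $y$ of order $1$, the function becomes $z_1/y+z_2/(y-1)$ on $Y$. For $y$ of order $1/t$, it becomes $z_0+(z_1+z_2)/y$ on $\C^*$ after rescaling. Each limit has one zero, which is lost when $z_1z_2(z_1+z_2)$, respectively $z_0(z_1+z_2)$, vanishes. The product of these two polynomials is the initial form of $E$ for the weight $(1,0,0)$.
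\hfill$\diamond$
\end{example}

In general, we attach a principal determinant $E_{Y,A}$ to a subvariety $Y$ of a torus and characters $A=(a_0,\dots,a_n)$. For a weight $\omega$, let $A(u)$ consist of those $a_i$ that minimize $\omega_i+\langle a_i,u\rangle$. Our first main result, Theorem~\ref{thm: limit}, gives
\begin{equation}\label{eq: intro factorization}
\ini_\omega E_{Y,A}=\prod_{u\in\Trop(Y)}E_{\ini_uY,\,A(u)}.
\end{equation}
This holds as written when the initial degenerations $\ini_uY$ are smooth. For arbitrary $Y$, one uses the initial degenerations of its conormal variety. Theorems~\ref{thm: polytope} and~\ref{thm: coefficients} deduce the Newton polytope and the vertex coefficients. When $Y$ is the whole torus, these are the three results recalled above.

Over a valued field, the corresponding problem is to find $\Trop(X^\vee)$ from tropical data on $X$. The tropical variety alone is not enough.

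\begin{example}\label{ex: intro conic}
The conic $x_0x_1+x_0x_2+x_1x_2+t(x_0^2+x_1^2+x_2^2)=0$ has a smooth tropicalization with vertices $0,-e_0,-e_1,-e_2$. The dual conic is
$$
(1+2t)(z_0^2+z_1^2+z_2^2)=2(z_0z_1+z_0z_2+z_1z_2).
$$
It tropicalizes to twice the standard line, so the edge lengths are lost. They can be recovered from a characteristic class: the four zeros of a general torus-invariant $1$-form on the dual conic tropicalize to $0,e_0,e_1,e_2$.
\hfill$\diamond$
\end{example}

We therefore put an integer weight $\chi_\sigma$ on the cells $\sigma$ of all dimensions of $\Trop(X)$, including those at infinity. In the simplest case $\chi_\sigma$ is the Euler characteristic of an initial degeneration modulo a torus. Our second main result is Theorem~\ref{thm: duality}. If $X$ has dimension $d$, and $X^\vee$ has codimension $c$ and meets the dense torus, it states that
\begin{equation}\label{eq: intro duality}
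\Trop(X^\vee)=\sum_\sigma\ \sum_{|I|=\dim\sigma+c+1}(-1)^{d-\dim\sigma}\chi_\sigma\,\ind(\sigma,I)\,[\sigma^I].
\end{equation}
Here $\sigma^I$ is the polyhedron of tropical hyperplanes whose cell labeled by $I$ meets $\sigma$, and $\ind(\sigma,I)$ is a lattice index. The theorem also gives all lower-dimensional weights of $X^\vee$. It assumes neither smoothness nor genericity.

\smallskip

Tropical duals were known for toric varieties~\cite{DFS,Est18}. A parallel theory for reciprocal linear spaces is developed in~\cite{MT,BKWa,BKWb}. Izhakian~\cite{Izh} observed that $\Trop(X)$ determines $\Trop(X^\vee)$ for hypersurfaces with generic leading coefficients. Following a question of Kohn, Ilten and Len gave explicit descriptions for tropically smooth plane curves, for tropically smooth surfaces in $\PP^3$ with generic valuations~\cite{IL19}, and for a class of complete intersection curves~\cite{IL23}. In higher dimension their description is partial. Borovik and Briand~\cite{BB}, whose work prompted this paper, describe one Gr\"obner limit of $X^\vee$ at a time, using a Whitney stratification of the family and its Milnor fibers. Theorem~\ref{thm: conormal} describes all these limits by one finite set of data on $X$.

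Our tools come from several sources. Tropical characteristic classes were introduced by Esterov for constant coefficients~\cite{Est18}, and by L\'opez de Medrano, Rinc\'on and Shaw for tropical manifolds~\cite{LRS}. Esterov also used Euler characteristics to tropicalize toric discriminants~\cite{Est13,Est18}, and Section~\ref{sec: duality} follows that idea. Logarithmic conormal varieties were related to Chern classes in~\cite{Huh,MRWW}. In terms of constructible functions, Theorem~\ref{thm: limit} is a relative of the tropical formulas for nearby fibers in~\cite{KS12,NP}.

\subsection*{Outline}
Section~\ref{sec: prelim} recalls characteristic cycles and defines the weights $\chi_\sigma$. Section~\ref{sec: principal} treats principal determinants, and Section~\ref{sec: duality} proves the duality formula. Section~\ref{sec: special} applies it to tropically smooth varieties (Corollary~\ref{cor: smooth}) and to hypersurfaces (Corollary~\ref{cor: hypersurface}), and gives the counterexample (Proposition~\ref{prop: counterexample}). Section~\ref{sec: higher} concerns conormal multiplicities, higher associated hypersurfaces and mixed discriminants.

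\subsection*{Conventions and Notations}
Let $K=\bigcup_m\C(\!(t^{1/m})\!)$ with $\operatorname{val}(t)=1$, and let $\Bbbk$ be $\C$ or $K$. Complex varieties are also viewed over $K$. Since $K\simeq\C$ as an abstract field, algebraic statements about Euler characteristics apply over $K$. The initial form $\ini_\omega$ of $\sum c_bz^b$ keeps the leading coefficients of the terms with \emph{minimal} $\operatorname{val}(c_b)+\langle b,\omega\rangle$. Equations of divisors are taken up to a scalar, and $\Delta_X=1$ if $X^\vee$ is not a hypersurface.

For nonempty $I\subseteq[n]=\{0,\dots,n\}$, let $\PP^I\subseteq\PP^n$ be the span of the coordinate points in $I$, and let $T_I$ be its dense torus. We write $e_I=\sum_{i\in I}e_i$ and $z^I=\prod_{i\in I}z_i$. The pushforward of an irreducible variety along any morphism is the closure of its image times the degree of the map, or zero if the dimension drops. Weighted sums of polyhedra are taken up to subdivision, separately in each dimension.

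\section{Preliminaries}\label{sec: prelim}

Throughout, $T$ is a torus of rank $r$ with character lattice $M$ and cocharacter lattice $N$. We identify $T^*T$ with $T\times M_\Bbbk$. In coordinates $(y,\xi)$, its Liouville form is $\theta=\langle\xi,d\log y\rangle$.

\subsection*{Characteristic Cycles}
Let $P$ be a smooth variety over $\Bbbk$. For an irreducible closed $Z\subseteq P$, let $\Lambda_Z\subset T^*P$ be the closure of the conormal bundle of $Z^{\rm sm}$. An irreducible conic subvariety of $T^*P$ on which $\theta$ vanishes has dimension at most $\dim P$, with equality exactly for the $\Lambda_Z$. Their integer combinations are the \emph{Lagrangian cycles}. For $X\subsetneq\PP^n$, the projectivization of $\Lambda_X$ is the conormal variety $\cN_X=\cN_{X^\vee}\subset\PP^n\times(\PP^n)^\vee$.

The local Euler obstructions $\Eu_Z$ form a basis of the constructible functions on $P$. The rule $\CC(\Eu_Z)=(-1)^{\dim Z}\Lambda_Z$ identifies constructible functions with Lagrangian cycles. We write $\chi(U,\alpha)$ for the Euler characteristic of $U$ weighted by $\alpha$, and $f_!\alpha(q)=\chi(f^{-1}(q),\alpha)$. We use four classical facts.

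\begin{enumerate}
\item[(F1)] Let $f:P\to Q$ be a proper map of smooth varieties. Let $df$ and $p$ be the natural maps from $P\times_QT^*Q$ to $T^*P$ and $T^*Q$. Then $\CC(f_!\alpha)=p_*(df)^!\CC(\alpha)$, where $(df)^!$ is the refined Gysin map. In particular, for complete $P$, the number $\chi(P,\alpha)$ is the intersection number of $\CC(\alpha)$ with the zero section. See~\cite{Sab} and \cite[Ch.~IX]{KS90}.

\item[(F2)] Let $g$ be a regular function on $P$, and let $j$ be the inclusion of $\{g\ne0\}$. Then $\CC(j_!\alpha)=\lim_{s\to0}\bigl(\CC(\alpha)+s\,d\log g\bigr)$. This is \cite[Theorem~3.2]{Gin}, as $j_!=j_*$ on constructible functions.

\item[(F3)] For $\alpha$ on $T$, the number $\chi(T,\alpha)$ is the degree of the projection $\CC(\alpha)\to M_\Bbbk$~\cite{FK}.

\item[(F4)] The \emph{Radon transform} $\cR\alpha(z)=\chi(\PP^n\setminus H_z,\alpha)$, where $H_z=\{\sum z_ix_i=0\}$, satisfies
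$$
\cR\Eu_X=\epsilon_X+(-1)^{n+\dim X+\dim X^\vee}\Eu_{X^\vee}
$$
for irreducible $X\subsetneq\PP^n$, with a constant $\epsilon_X$~\cite{Ern}.
\end{enumerate}

\subsection*{Initial Degenerations}
Let $P$ be a complex variety and $V$ a cycle on $P_K$. Its \emph{specialization} $\spc V$ is the cycle of the special fiber of its closure over $\C[\![t^{1/m}]\!]$, for sufficiently divisible $m$. Specialization commutes with proper pushforward and with Gysin maps~\cite[Ch.~20]{Ful}. In particular, on the level of cycles, it commutes with pullback along a map of smooth complex varieties whenever the preimages of $V$ and $\spc V$ have the expected dimension.

The specialization of a Lagrangian cycle is Lagrangian~\cite{Kle,Sab}. Indeed, after enlarging $m$, the normalized closure of each component is smooth over the base at the generic points of the special fiber, so the vanishing of $\theta$ persists. We define $\spc$ on constructible functions by $\CC(\spc\alpha)=\spc\CC(\alpha)$.

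For $u\in N_\Q$ and a cycle $V$ on $(T\times B)_K$, with $B$ a complex variety, set $\ini_uV=\spc(t^{-u}\cdot V)$. Here $T$ acts on the first factor. This defines $\ini_u\Lambda$ for a Lagrangian cycle $\Lambda=\CC(\alpha)$ on $T^*T$, and hence $\ini_u\alpha$. For a rational polyhedron $\sigma\subset N_\R$, let $N_\sigma\subseteq N$ be the saturated lattice parallel to $\sigma$. Let $T_\sigma\subseteq T$ be its subtorus and $\sigma^\perp\subseteq M_\C$ its annihilator.

A finite rational polyhedral subdivision of $N_\R$ is \emph{adapted} to $\Lambda$, or to $\alpha$, if on the relative interior of each cell $\sigma$ the cycle $\ini_u\Lambda$ is constant and $T_\sigma$-invariant. We then denote this cycle by $\ini_\sigma\Lambda$. Adapted subdivisions exist. View $T\times M_K$ as an open subset of $\PP^{2r}$, and intersect $N_\R$ with the Gr\"obner complexes of the components of $\Lambda$~\cite[Sec.~2.5]{MS}. Invariance implies that $\ini_\sigma\Lambda$ is supported on $T\times\sigma^\perp$, and that $\ini_\sigma\alpha$ descends to $T/T_\sigma$.

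\subsection*{Tropical Chern Cycles}

\begin{definition}\label{def: chern}
Fix a subdivision adapted to $\alpha$. The \emph{tropical Chern cycle} of $\alpha$ is
$$
\mathbf c(\alpha)=\sum_\sigma\chi_\sigma\,[\sigma],\qquad \chi_\sigma=\chi(T/T_\sigma,\ini_\sigma\alpha).
$$
For $\Lambda=\CC(\alpha)$, let $\mu_\sigma$ be the degree of $\ini_\sigma\Lambda/T_\sigma\to\sigma^\perp$. By (F3), $\mu_\sigma=(-1)^{\dim\sigma}\chi_\sigma$.
\end{definition}

A constructible function that is invariant under a free $\C^*$-action has Euler characteristic zero. Hence $\mathbf c(\alpha)$ does not change under refinement of the subdivision.

\begin{remark}\label{rem: schoen}
A subvariety $Y\subseteq T_K$ is \emph{sch\"on} if all schemes $\ini_uY$ are smooth. Then the closure of $t^{-u}Y$ is smooth over the base, and its relative conormal space is a vector bundle. Thus $\ini_u\Lambda_Y=\Lambda_{\ini_uY}$, and the weights of $\one_Y$ are $\chi_\sigma=\chi(\ini_\sigma Y/T_\sigma)$.
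\end{remark}

In general, the weights come from polar varieties. Fix a general basis $\xi_1,\dots,\xi_r$ of $M_\C$, and let $W_k$ be the span of its first $k$ vectors. For $k<r$, the \emph{polar cycle} $P_k(\Lambda)$ is the pushforward to $T$ of $\PP\Lambda\cap(T\times\PP W_{k+1})$. Let $P_r(\Lambda)$ be $[T]$ times the multiplicity of the zero section in $\Lambda$.

\begin{lemma}\label{lem: polar}
We have $\Trop P_k(\Lambda)=\sum_{\dim\sigma=k}\mu_\sigma[\sigma]$. In particular, $\mathbf c(\alpha)$ is balanced in each dimension, and the top-dimensional part of $\mathbf c(\Eu_Y)$ is $\Trop(Y)$.
\end{lemma}
\begin{proof}
The case $k=r$ is clear. For $k<r$, the intersection defining $P_k$ is proper for the components of $\Lambda$ and for their finitely many initial degenerations. Hence $\ini_uP_k(\Lambda)=P_k(\ini_u\Lambda)$. The space $W_{k+1}\cap\sigma^\perp$ is zero if $\dim\sigma>k$, and is a general line in $\sigma^\perp$ if $\dim\sigma=k$. Accordingly, $P_k(\ini_\sigma\Lambda)$ is zero or consists of $\mu_\sigma$ orbits of $T_\sigma$. Finally, $P_k(\Lambda_Y)$ equals $[Y]$ for $k=\dim Y$ and vanishes for larger $k$.
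\end{proof}

\section{Degenerating Principal Determinants}\label{sec: principal}

Fix $a_0,\dots,a_n\in M$, with repetitions allowed. For nonempty $I\subseteq[n]$, let
$$
\Phi_I:T\to T_I\subset\PP^n,\qquad y\mapsto[\,y^{a_i}\,]_{i\in I},
$$
and put $\Phi=\Phi_{[n]}$. A point of $T^*\PP^n$ is a pair $(x,z)$ with $x\neq0$ and $\sum z_ix_i=0$, up to $(x,z)\sim(\lambda x,\lambda^{-1}z)$. The Liouville form is $\sum z_i\,dx_i$. The characters $a_i$ define an action of $T$ on $\PP^n$, with moment map
$$
\gamma:T^*\PP^n\to\PP^n\times M_\Bbbk,\qquad (x,z)\mapsto\Bigl(x,\ \sum_iz_ix_i\,a_i\Bigr).
$$

\subsection*{The principal conormal cycle}
The theory rests on the fact that $\gamma$ never produces excess intersection with a cycle that comes from a conormal variety.

\begin{lemma}\label{lem: proper}
Let $Y\subseteq T$ be irreducible and closed, and let $Z$ be the closure of $(\Phi_I\times\id)(\Lambda_Y)$ in $\PP^n\times M_\Bbbk$. Then $\theta$ vanishes on each component of $\gamma^{-1}(Z)$. Hence $\dim\gamma^{-1}(Z)\le n$.
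\end{lemma}
\begin{proof}
Let $W$ be a component. Choose a smooth projective toric variety $P\supset T$ on which $\Phi_I$ extends to a morphism $f:P\to\PP^n$. The closure $\overline\Lambda$ of $\Lambda_Y$ in $P\times M_\Bbbk$ maps properly onto $Z$. Take a resolution of $\overline\Lambda$ on which the preimage of $\overline{\gamma(W)}$ is a divisor or the whole space. Let $D$ be a component of this preimage that dominates $\overline{\gamma(W)}$.

Near a general point of $D$, write $y=s^ug$. Here $s$ is a local equation of $D$, $u\in N$, and $g$ is a regular map to $T$. If $D$ is the whole space, take $s=1$ and $u=0$. Since $\theta$ vanishes on $\Lambda_Y$,
$$
\langle\xi,d\log g\rangle=-\langle\xi,u\rangle\,ds/s.
$$
The left side is regular. It is therefore a regular multiple of $ds$, and it pulls back to zero on $D$.

The map $D\to\PP^n$ is $\Phi_{I'}\circ g$, where $I'$ consists of the $i\in I$ minimizing $\langle a_i,u\rangle$. Take a component of $D\times_ZW$ that dominates both factors. On it we have $\xi=\sum z_ix_ia_i$, so
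$$
\sum_iz_i\,dx_i=\sum_{i\in I'}z_ix_i\,\langle a_i,d\log g\rangle=\langle\xi,d\log g\rangle=0.
$$
By generic smoothness, $\theta$ vanishes on $W$. Since $W$ is conic, $\dim W\le n$.
\end{proof}

An $r$-cycle in $\PP^n\times M_\Bbbk$ has codimension $n$. By the lemma, the following pullback is a proper intersection and a Lagrangian cycle. It is effective if $\Lambda$ is.

\begin{definition}\label{def: principal}
The \emph{principal conormal cycle} of a Lagrangian cycle $\Lambda$ on $T^*T$ is
$$
\cC_I(\Lambda)=\gamma^*(\Phi_I\times\id)_*\Lambda=\sum_Xm_X\Lambda_X.
$$
For effective $\Lambda$ and $n\geq1$, the \emph{principal determinant} is $E_I(\Lambda)=\prod_X\Delta_X^{m_X}$. We abbreviate $E_{[n]}(\Lambda_Y)$ to $E_{Y,A}$.
\end{definition}

\begin{proposition}\label{prop: CC}
For every constructible function $\alpha$ on $T$, we have $\cC_I(\CC(\alpha))=\CC(\Phi_{I!}\alpha)$.
\end{proposition}
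\begin{proof}
We may assume that $\CC(\alpha)=\Lambda_Y$. Keep $P$, $f$ and $\overline\Lambda$ from the last proof. Let $j:T\to P$ be the inclusion and $\beta:T^*P\to P\times M_\Bbbk$ the moment map. We claim that $\beta^*\overline\Lambda=\CC(j_!\alpha)$.

On a toric chart $\Ab^r$, consider the maps $\beta_s(y,\eta)=(y,(y_i\eta_i-s)_i)$, so that $\beta_0=\beta$. Lemma~\ref{lem: proper}, applied to the embedding $T\subset\Ab^r\subset\PP^r$, shows that $\beta^{-1}(\overline\Lambda)$ has dimension at most $r$. Let $(y,\xi)\in\overline\Lambda$ be a point for which $F=\{i\mid y_i=0\}$ is nonempty. Approach it by an arc in the smooth locus of $\Lambda_Y$. The residue of $\theta$ along this arc gives $\sum_{i\in F}u_i\xi_i=0$ with all $u_i>0$. Thus the $\xi_i$ with $i\in F$ cannot all equal $-s$ if $s\neq0$. It follows that $\beta_s^{-1}(\overline\Lambda)$ lies over $T$ for $s\ne0$, where it equals $\Lambda_Y+s\,d\log(y_1\cdots y_r)$.

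Each component of the total preimage in $T^*\Ab^r\times\Ab^1_s$ has dimension at least $r+1$, so none lies in $\{s=0\}$. Hence $\beta^*\overline\Lambda$ is the limit in (F2), and the claim follows.

Since $f$ is equivariant, $\beta\circ df$ is the base change of $\gamma$ along $f\times\id$. By (F1) and the compatibility of Gysin maps with proper pushforward~\cite[Ch.~6]{Ful},
$$
\CC(f_!j_!\alpha)=p_*(\beta\circ df)^!\,\overline\Lambda=\gamma^!(f\times\id)_*\overline\Lambda .
$$
This is an identity in $A_n(\gamma^{-1}(Z))$. By Lemma~\ref{lem: proper}, it is an identity of cycles.
\end{proof}

\begin{remark}\label{rem: prime factorization}
The proposition describes the prime factors of $E_{Y,A}$. If $\Phi$ has finite degree $e$ on $Y$ and $X=\overline{\Phi(Y)}$, then $\Lambda_X$ has multiplicity $e$. If $Y=X\cap T_{[n]}$, all other components lie over the coordinate hyperplanes. If moreover $X$ is smooth and transverse to all coordinate subspaces, inclusion-exclusion gives $E_{Y,A}=\prod_J\Delta_{X\cap\PP^J}$. By (F4), $E_{Y,A}$ is always an Euler discriminant in the sense of~\cite{Est13}: the exponent of a factor is the drop of $(-1)^{\dim Y}\chi(\{\sum z_iy^{a_i}\ne0\},\Eu_Y)$ at its general zero.
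\end{remark}

The principal determinant is also a resultant. Let $\overline Z$ be the pushforward of $\Lambda_Y$ under
$$
(y,\xi)\mapsto[y^{a_0}:\dots:y^{a_n}:\xi]\in\PP(\Bbbk^{n+1}\oplus M_\Bbbk).
$$
For $B=(b_0,\dots,b_n)$ with $b_i\in\Bbbk\oplus M_\Bbbk$, let $\Res_Y(B)$ be the Chow form of $\overline Z$ evaluated at the $r+1$ coordinates of $\sum x_ib_i-(0,\xi)$. Put $\hat a_i=(1,a_i)$.

\begin{proposition}\label{prop: resultant}
We have $E_{Y,A}(z)=\Res_Y(z_0\hat a_0,\dots,z_n\hat a_n)$. If $Y=T$ and $A$ affinely generates $M$, this is the principal $A$-determinant.
\end{proposition}
\begin{proof}
The divisor of the right side is the pushforward to $\Bbbk^{n+1}$ of the cycle cut on $\overline Z\times\Bbbk^{n+1}$ by $\sum z_ix_i=0$ and $\xi=\sum z_ix_ia_i$. These equations force $x\ne0$. Since $\Lambda_Y$ is conic, $\overline Z$ agrees with $(\Phi\times\id)_*\Lambda_Y$ on each chart $x_i=1$. There the cycle in question is $\cC_{[n]}(\Lambda_Y)$. By biduality, the component over $X$ maps birationally to $\{\Delta_X=0\}$ if $X^\vee$ is a hypersurface, and is contracted otherwise. For $Y=T$ we have $\xi=0$, which gives the definition in~\cite[Ch.~10]{GKZ}.
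\end{proof}

\subsection*{The limit formula}
Fix a nonempty $S\subseteq[n]$ and $\omega\in\Q^{n+1}$. For $u\in N_\R$, let $S(u)$ be the set of $i\in S$ that minimize $\omega_i+\langle a_i,u\rangle$. The following lemma extends the description of monomial initial cycles in~\cite{KSZ,DFS,Fin} to arbitrary weights.

\begin{lemma}\label{lem: cycles}
Let $B$ be a complex variety and $V$ a cycle on $(T\times B)_K$. Then
$$
\spc\bigl((t^\omega\Phi_S\times\id)_*V\bigr)=\sum_{u\in N_\Q}(\Phi_{S(u)}\times\id)_*\ini_uV,
$$
and only finitely many terms are nonzero.
\end{lemma}
\begin{proof}
We may assume that $B$ is complete and $V$ is irreducible. Fix a compactification $\overline T$ of $T$. By a model we mean a normal proper flat scheme over some $\C[\![t^{1/m}]\!]$ whose generic fiber becomes birational to $V$ over $K$. Each component $D$ of its special fiber has a multiplicity $e_D$ and a valuation $v_D$ with $v_D(t)=1$. Define $u(D)\in N_\Q$ by $\langle a,u(D)\rangle=v_D(y^a)$.

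Choose a model on which $h=t^\omega\Phi_S\times\id$ extends to a morphism. Let $U\subset N_\Q$ be any finite set containing all its $u(D)$. Enlarge $m$ and pass to a dominating model on which the maps $g_u=t^{-u}\times\id$ to $\overline T\times B$ also extend, for all $u\in U$. A component of the new special fiber that is not contracted by $h$ dominates a component of the old one. It therefore has $u(D)\in U$.

On the new model, the left side of the lemma is $\sum_De_D\,h_*[D]$. The map $g_u$ sends the generic point of $D$ into $T\times B$ exactly when $u(D)=u$. Hence
$$
\ini_uV=\sum_{u(D)=u}e_D\,g_{u*}[D].
$$
For these $D$, the restriction of $h$ is $(\Phi_{S(u)}\times\id)\circ g_u$. This proves the formula with the sum taken over $U$. All terms are effective and $U$ can be enlarged, so the remaining terms vanish.
\end{proof}

The element $t^\omega$ acts on $T^*\PP^n$ by $(x,z)\mapsto(t^\omega x,t^{-\omega}z)$. For a complex variety $X$, the projectivization of $\spc(t^\omega\Lambda_X)$ is the limiting conormal cycle studied in~\cite{BB}.

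\begin{theorem}\label{thm: limit}
Let $\Lambda=\CC(\alpha)$ be a Lagrangian cycle on $T^*T$ over $K$. For all $\omega\in\Q^{n+1}$,
\begin{equation}\label{eq: limit}
\spc\bigl(t^\omega\cdot\cC_S(\Lambda)\bigr)=\sum_{u\in N_\Q}\cC_{S(u)}(\ini_u\Lambda).
\end{equation}
Equivalently, $\spc(t^\omega\cdot\Phi_{S!}\alpha)=\sum_u\Phi_{S(u)!}\ini_u\alpha$. If $\Lambda$ is effective, then
$$
\ini_\omega E_S(\Lambda)=\prod_{u\in N_\Q}E_{S(u)}(\ini_u\Lambda).
$$
\end{theorem}
\begin{proof}
By linearity, assume that $\Lambda$ is effective. The action of $t^\omega$ preserves the products $z_ix_i$, so
$$
t^\omega\cdot\cC_S(\Lambda)=\gamma^*(t^\omega\Phi_S\times\id)_*\Lambda .
$$
Lemma~\ref{lem: cycles} computes the specialization of the cycle that is being pulled back. Each $\ini_u\Lambda$ is again Lagrangian. By Lemma~\ref{lem: proper}, the preimage under $\gamma$ thus has the expected dimension both before and after specializing. Hence $\gamma^*$ commutes with $\spc$, which gives~\eqref{eq: limit}. The second form follows from Proposition~\ref{prop: CC}. For the third, projectivize~\eqref{eq: limit} and push it forward to $(\PP^n)^\vee$.
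\end{proof}

We now locate the contributing points. Fix a subdivision adapted to $\Lambda$. For a cell $\sigma$ and a nonempty $I\subseteq S$, let $\ind(\sigma,I)$ be the order of the kernel of $\Phi_I:T_\sigma\to T_I$ if it is finite, and zero otherwise. If $|I|=\dim\sigma+1$, this is the normalized volume of the simplex with vertices $a_i|_{N_\sigma}$, $i\in I$. For a pair with $\ind(\sigma,I)\neq0$, define
\begin{equation}\label{eq: sigma I}
\sigma^I=\bigl\{(-\langle a_i,u\rangle)_{i\in[n]}\mid u\in\sigma\bigr\}+\sum_{j\in S\setminus I}\R_{\ge0}\,e_j+\sum_{j\notin S}\R\,e_j\ \subseteq\ \R^{n+1}/\R e_{[n]}.
\end{equation}
This parametrization is injective, so $\sigma^I$ has codimension $|I|-1-\dim\sigma$. The weight $\omega$ lies in its relative interior exactly when $S(u)=I$ for some $u$ in the relative interior of $\sigma$. That $u$ is then unique and rational. Let $\cT_\omega$ be the set of all such pairs $(\sigma,I)$. For $\Lambda=\Lambda_T$ and $A$ of full dimension, we may take $\sigma=N_\R$, and $\cT_\omega$ lists the maximal cells of the regular subdivision given by $\omega$.

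If $\ind(\sigma,I)=0$, a copy of $\C^*$ acts freely on the fibers of $\Phi_I$ and preserves $\ini_\sigma\alpha$. Then $\Phi_{I!}\ini_\sigma\alpha=0$. Theorem~\ref{thm: limit} therefore reads
\begin{equation}\label{eq: finite}
\spc(t^\omega\cdot\Phi_{S!}\alpha)=\sum_{(\sigma,I)\in\cT_\omega}\Phi_{I!}\ini_\sigma\alpha .
\end{equation}
Call $\omega$ \emph{generic} if it avoids all $\sigma^I$ of positive codimension. Then each pair in $\cT_\omega$ has $|I|=\dim\sigma+1$, and each fiber of $\Phi_I:T\to T_I$ is an unramified cover of $T/T_\sigma$ of degree $\ind(\sigma,I)$. Together with inclusion-exclusion, this gives
\begin{equation}\label{eq: generic}
\Phi_{I!}\ini_\sigma\alpha=\chi_\sigma\ind(\sigma,I)\,\one_{T_I},\qquad
\CC(\one_{T_I})=(-1)^{|I|-1}\sum_{\emptyset\ne L\subseteq I}\Lambda_{\PP^L}.
\end{equation}

\subsection*{Newton polytopes and vertex coefficients}
In this subsection, $Y\subseteq T$ is an irreducible complex variety, $\Lambda=\Lambda_Y$ and $S=[n]$. The numbers $\mu_\sigma$ are nonnegative. We write $\ell(\sigma,I)=\mu_\sigma\ind(\sigma,I)$. Let $\Ch_k$ be the Chow form of $\Phi_*P_k(\Lambda_Y)$. It is a polynomial in the maximal minors $p_I$ of a $(k+1)\times(n+1)$ matrix. Its weight polytope, where $p_I$ has weight $e_I$, is the Chow polytope.

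\begin{theorem}\label{thm: polytope}
The vertices of the Newton polytope of $E_{Y,A}$ are the vectors
$$
\sum_{(\sigma,I)\in\cT_\omega}\ell(\sigma,I)\,e_I\qquad\text{for generic }\omega .
$$
This polytope is the Minkowski sum of the Chow polytopes of $\Phi_*P_k(\Lambda_Y)$, $0\le k\le\dim Y$.
\end{theorem}
\begin{proof}
The discriminant of $\PP^L$ is $z_i$ for $L=\{i\}$, and $1$ otherwise. So the first claim follows from~\eqref{eq: finite} and~\eqref{eq: generic}. Now apply Lemma~\ref{lem: cycles} to $V=P_k(\Lambda_Y)$, with $B$ a point. Terms with $\ind(\sigma,I)=0$ or $\dim\sigma<k$ are contracted. The other terms were computed in the proof of Lemma~\ref{lem: polar}. As $\PP^I$ has Chow form $p_I$, we obtain
\begin{equation}\label{eq: chow initial}
\ini_\omega\Ch_k=\lambda_k(\omega)\prod_{(\sigma,I)\in\cT_\omega,\ \dim\sigma=k}p_I^{\,\ell(\sigma,I)}
\end{equation}
with $\lambda_k(\omega)\in\C^*$. Adding the weights over $k$ gives the second claim.
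\end{proof}

For $\dim\sigma=k$, let $\delta_\sigma\ne0$ be the determinant of $\xi_1,\dots,\xi_k$ on a basis of $N_\sigma$. Fix scalings of $E_{Y,A}$ and of the $\Ch_k$. The vertex coefficients of $E_{Y,A}$ are determined by the extreme coefficients $\lambda_k(\omega)$ in~\eqref{eq: chow initial}.

\begin{theorem}\label{thm: coefficients}
There is a constant $C\neq0$ such that, for all generic $\omega$,
$$
\ini_\omega E_{Y,A}=\pm\,C\,\prod_k\lambda_k(\omega)\prod_{(\sigma,I)\in\cT_\omega}\Bigl(\frac{\ind(\sigma,I)}{\delta_\sigma}\,z^I\Bigr)^{\ell(\sigma,I)}.
$$
\end{theorem}
\begin{proof}
We degenerate $Z=(\Phi\times\id)_*\Lambda_Y$ in two ways and compare initial forms of $\Res_Y$. No $r$-dimensional variety lies in $\{x=0\}=\PP M_\C$, so limits of $\overline Z$ are determined by limits of $Z$.

First use $\omega$. The fiber of $\ini_\sigma\Lambda_Y$ over a general point of $\sigma^\perp$ consists of $\mu_\sigma$ orbits of $T_\sigma$. So Lemma~\ref{lem: cycles} gives $\spc(t^\omega Z)=\sum_{\cT_\omega}\ell(\sigma,I)[\PP^I\times\sigma^\perp]$. The Chow form of a linear space is a determinant. Giving the column $b_i$ the weight $\omega_i$, we get
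\begin{equation}\label{eq: res omega}
\ini_\omega\Res_Y=c_\omega\prod_{(\sigma,I)\in\cT_\omega}\det\bigl(b_i|_{\Z\oplus N_\sigma}\bigr)_{i\in I}^{\ \ell(\sigma,I)},\qquad c_\omega\in\C^*.
\end{equation}

Next let $Z_0$ be the limit of $Z$ under $\xi_j\mapsto t^{-q_j}\xi_j$, for general integers $0<q_1<\dots<q_r$. Let $W^k$ be the span of $\xi_{k+1},\dots,\xi_r$. We claim that
$$
Z_0=\sum_k\Phi_*P_k(\Lambda_Y)\times W^k.
$$
This is clear for $Y=T$, so let $Y\ne T$. The cycle $Z_0$ is invariant under all rescalings of the basis. Each component is thus a product $V\times\operatorname{span}(\xi_j\mid j\in Q)$ with $\dim V=r-|Q|$ and $Q\neq\emptyset$. Put $k+1=\min Q$. For $x\in V$, the point $(x,[\xi_{k+1}])$ is a limit of rescaled points of $\PP Z$. Because the $q_j$ increase, the points before rescaling converge into $\{x\}\times\PP W_{k+1}$. Now $\PP Z\cap(\PP^n\times\PP W_{k+1})$ has dimension at most $k$. So $\dim V\le k$, which forces $Q=\{k+1,\dots,r\}$. Hence $Z_0=\sum V_k\times W^k$ for some $k$-cycles $V_k$. The subvariety $\PP^n\times\PP W_{k+1}$ is invariant and meets both $\PP Z$ and $\PP Z_0$ properly. Intersecting with it and pushing forward to $\PP^n$ gives $V_k=\Phi_*P_k(\Lambda_Y)$, as claimed.

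Write $B$ as a matrix with rows $0,\dots,r$, using the basis $\xi_j$. Give row $j$ the weight $q_j$, with $q_0=0$, and let $B_{\le k}$ consist of the rows $0,\dots,k$. On $V_k\times W^k$, the last $r-k$ equations defining $\Res_Y$ just eliminate $\xi$. Therefore
\begin{equation}\label{eq: res q}
\ini_q\Res_Y=C\prod_k\Ch_k(B_{\le k}).
\end{equation}

By the Cauchy-Binet formula, the $q$-initial form of a determinant in~\eqref{eq: res omega} is $\pm\delta_\sigma\,p_I(B_{\le k})$, where $k=\dim\sigma$. Comparing with~\eqref{eq: chow initial}, we see that $\ini_q\ini_\omega\Res_Y$ has the same $q$-weight as $\ini_q\Res_Y$. The faces of the Newton polytope of $\Res_Y$ selected by $q$ and $\omega$ therefore meet, and $\ini_q\ini_\omega\Res_Y=\ini_\omega\ini_q\Res_Y$. By~\eqref{eq: res q}, this says that
$$
c_\omega\prod_{\cT_\omega}\delta_\sigma^{\,\ell(\sigma,I)}=\pm\,C\prod_k\lambda_k(\omega).
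$$
Finally, substitute $b_i=z_i\hat a_i$ in~\eqref{eq: res omega}. Each determinant becomes $\pm\ind(\sigma,I)\,z^I\neq0$. Proposition~\ref{prop: resultant} completes the proof.
\end{proof}

For $Y=T$, only $k=r$ occurs, and the Chow form can be scaled so that all $\lambda_r(\omega)$ are $\pm1$~\cite{KSZ}. We recover the coefficients $\pm\prod\Vol^{\Vol}$ of \cite[Ch.~10, Theorem~1.4]{GKZ}.

\section{Dualizing Tropical Varieties}\label{sec: duality}

We now compute the tropical Chern cycle of a Radon transform. Let $T^\vee_L$ denote the torus orbits of $(\PP^n)^\vee$, and put $T^\vee=T^\vee_{[n]}$. The next two statements allow $n=0$.

\begin{lemma}\label{lem: radon}
For every constructible function $\psi$ on $\PP^n_K$, we have $\spc\cR\psi=\cR\spc\psi$.
\end{lemma}
\begin{proof}
By (F4) and biduality, the projectivization of $\CC(\cR\psi)$ is $(-1)^n$ times that of $\CC(\psi)$. So the two sides have the same characteristic cycle away from the zero section, and they differ by a constant. The hyperplanes missing a given point form an affine space, so $\cR$ preserves the total Euler characteristic. By (F1), so does $\spc$. Hence the constant is zero.
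\end{proof}

\begin{proposition}\label{prop: radon}
Let $\alpha$ be a constructible function on $T_K$, with weights $\chi_\sigma$. Then
$$
\mathbf c\bigl(\cR\,\Phi_{S!}\alpha\,|_{T^\vee}\bigr)=\sum_\sigma\ \sum_{\emptyset\ne I\subseteq S}(-1)^{|I|-1}\chi_\sigma\ind(\sigma,I)\,[\sigma^I].
$$
\end{proposition}
\begin{proof}
Put $\psi=\Phi_{S!}\alpha$. We have $t^{-\omega}\cdot\cR\psi=\cR(t^\omega\cdot\psi)$. So Lemma~\ref{lem: radon} and~\eqref{eq: finite} give
$$
\ini_\omega(\cR\psi|_{T^\vee})=\sum_{(\sigma,I)\in\cT_\omega}\rho_{\sigma,I},\qquad
\rho_{\sigma,I}(z)=\chi\Bigl(\Bigl\{y\in T\Bigm|\sum_{i\in I}z_iy^{a_i}\ne0\Bigr\},\ \ini_\sigma\alpha\Bigr).
$$
The function $\rho_{\sigma,I}$ is invariant under the subtorus $G\subseteq T^\vee$ parallel to $\sigma^I$. By~\eqref{eq: sigma I}, we have $T^\vee/G=T_I/\Phi_I(T_\sigma)$.

Choose a subdivision adapted to $\cR\psi|_{T^\vee}$ in which every $\sigma^I$ is a union of cells. Let $\omega$ lie in the relative interior of a cell $\tau$, and let $(\sigma,I)\in\cT_\omega$. Then $\tau\subseteq\sigma^I$, so $T_\tau\subseteq G$. If $\dim\tau<\dim\sigma^I$, then $G/T_\tau$ acts freely and $\chi(T^\vee/T_\tau,\rho_{\sigma,I})=0$. It remains to show that
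\begin{equation}\label{eq: local weight}
\chi(T^\vee/G,\rho_{\sigma,I})=(-1)^{|I|-1}\chi_\sigma\ind(\sigma,I).
\end{equation}
Let $U=\{x\in T_I\mid\sum x_i\ne0\}$. This is the complement of $|I|+1$ general hyperplanes in $\PP^I$, so $\chi(U)=(-1)^{|I|-1}$. Consider the map
$$
(T/T_\sigma)\times U\longrightarrow T_I/\Phi_I(T_\sigma),\qquad([y],x)\mapsto[\,x/\Phi_I(y)\,].
$$
For $z\in T_I$, the map $y\mapsto([y],z\,\Phi_I(y))$ sends $\{y\in T\mid z\,\Phi_I(y)\in U\}$ onto the fiber over $[z]$. It is an unramified cover of degree $\ind(\sigma,I)$. Thus $\rho_{\sigma,I}(z)$ is $\ind(\sigma,I)$ times the Euler characteristic of that fiber weighted by $\ini_\sigma\alpha$. Integrating over $[z]$ gives~\eqref{eq: local weight}.
\end{proof}

\begin{definition}\label{def: mather}
The \emph{tropical Mather cycle} of an irreducible variety $X\subseteq\PP^n_K$ is the collection $\mathbf c(X)$ of the cycles $\mathbf c(\Eu_X|_{T_J})$ in $\R^J/\R e_J$, for all nonempty $J\subseteq[n]$.
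\end{definition}

By Lemma~\ref{lem: polar}, the part of $\mathbf c(X)$ of largest dimension is $\Trop(X)$, taken in the orbit that contains the generic point of $X$. The collection $\mathbf c(\PP^n)$ consists of the spaces $\R^J/\R e_J$ with weight one.

Let $\sigma\subset\R^J/\R e_J$ be a rational polyhedron and $\emptyset\ne I\subseteq J\cap L$. For coordinate projections, $\ind(\sigma,I)$ is zero unless $N_\sigma$ injects into $\Z^I/\Z e_I$. In that case it is the index of the image in its saturation. Set
$$
\sigma^I_L=\Bigl\{w\in\R^L/\R e_L\Bigm|\text{for some }u\in\sigma,\ \min_{j\in J\cap L}(u_j+w_j)\text{ is attained at every }i\in I\Bigr\},
$$
and $\sigma^I=\sigma^I_{[n]}$. The \emph{tropical Radon transform} of a collection of cycles $C_J=\sum\chi_\sigma[\sigma]$ is
$$
(\cR^{\rm trop}C)_L=\sum_J\ \sum_{\sigma\in C_J}\ \sum_{\emptyset\ne I\subseteq J\cap L}(-1)^{|I|-1}\chi_\sigma\ind(\sigma,I)\,[\sigma^I_L].
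$$

\begin{theorem}[Tropical duality]\label{thm: duality}
Let $X\subsetneq\PP^n_K$ be an irreducible variety of dimension $d$, and let $c=\operatorname{codim}X^\vee$. Then
\begin{equation}\label{eq: duality}
\cR^{\rm trop}\mathbf c(X)=(-1)^{d+c}\,\mathbf c(X^\vee)+\epsilon_X\,\mathbf c\bigl((\PP^n)^\vee\bigr).
\end{equation}
Consequently, $\mathbf c(X)$ and $\mathbf c(X^\vee)$ determine each other by the same polyhedral rule. If $X^\vee$ meets $T^\vee$, then
\begin{equation}\label{eq: trop dual}
\Trop(X^\vee)=\sum_J\ \sum_{\sigma\subset\R^J/\R e_J}\ \sum_{\substack{I\subseteq J\\ |I|=\dim\sigma+c+1}}(-1)^{d-\dim\sigma}\chi_\sigma\ind(\sigma,I)\,[\sigma^I],
\end{equation}
where $\chi_\sigma$ are the weights of $\mathbf c(X)$. In this case $c$ is the least positive integer for which the right side is nonzero.
\end{theorem}
\begin{proof}
Fix $L$. For $z\in T^\vee_L$ and $x\in T_J$, only the indices in $J\cap L$ occur in $\sum z_ix_i$. Orbits with $J\cap L=\emptyset$ lie in $H_z$ and do not contribute to $\cR\Eu_X(z)$. For any other $J$, apply Proposition~\ref{prop: radon} in the ambient space $\PP^L$, with $T=T_J$, $S=J\cap L$ and $\alpha=\Eu_X|_{T_J}$. The characters are $x_i/x_{j_0}$ for $i\in S$, with a fixed $j_0\in S$, and trivial for $i\notin S$. Summing over $J$, we get
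$$
\mathbf c(\cR\Eu_X|_{T^\vee_L})=(\cR^{\rm trop}\mathbf c(X))_L.
$$
Now~\eqref{eq: duality} follows from (F4).

The cycle $\mathbf c(X^\vee)$ has no part of dimension $n$, and its part of largest dimension is effective. So the left side of~\eqref{eq: duality} determines first $\epsilon_X$ and then the sign. By biduality, the same rule leads from $\mathbf c(X^\vee)$ back to $\mathbf c(X)$. For the last two claims, take $L=[n]$ and recall that $\sigma^I$ has codimension $|I|-1-\dim\sigma$.
\end{proof}

\begin{example}
Let $X$ be a general complex line in $\PP^3$. Then $\mathbf c(X)$ has a vertex of weight $-2$, four rays $\R_{\ge0}e_i$ of weight $1$, and four points at infinity of weight $1$. Evaluate the right side of~\eqref{eq: trop dual} with $1$ in place of $c$. The vertex contributes each cone $\R_{\ge0}e_i+\R_{\ge0}e_j$ twice. For each ordered pair $(i,j)$, the $i$-th ray adds $\R_{\le0}e_i+\R_{\ge0}e_j$, and its endpoint subtracts $\R e_i+\R_{\ge0}e_j$. Everything cancels, which detects the dual defect. For $c=2$, we get $\sum_i\bigl(2[\R_{\ge0}e_i]+[\R_{\le0}e_i]-[\R e_i]\bigr)$. This is the standard tropical line.
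\hfill$\diamond$
\end{example}

\section{Dualizing Special Varieties}\label{sec: special}

\subsection*{Tropically Smooth Varieties}
A subvariety $Y\subseteq T_K$ is \emph{tropically smooth} if every star of $\Trop(Y)$ is, in suitable lattice coordinates, the Bergman fan of a matroid with weights one. In those coordinates the initial degeneration is a linear space realizing the matroid, so $Y$ is sch\"on~\cite{KP,KS12}.

\begin{corollary}\label{cor: smooth}
Let $X\subsetneq\PP^n_K$ be a smooth irreducible variety that meets the dense torus. Assume that each nonempty $X\cap T_J$ is tropically smooth. Then $\Trop(X)$ determines $\mathbf c(X^\vee)$. In particular, it determines $\dim X^\vee$ and $\Trop(X^\vee)$ with its multiplicities. The weights in Theorem~\ref{thm: duality} are
$$
\chi_\sigma=\frac{\overline p_\sigma(q)}{(q-1)^{\dim\sigma}}\Big|_{q=1},
$$
where $\overline p_\sigma$ is the reduced characteristic polynomial of the matroid along $\sigma$.
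\end{corollary}
\begin{proof}
We have $\Eu_X|_{T_J}=\one_Y$ for $Y=X\cap T_J$. The arrangement complement $\ini_\sigma Y$ has virtual Hodge polynomial $\overline p_\sigma(q)$, and it is isomorphic to $T_\sigma\times(\ini_\sigma Y/T_\sigma)$. Remark~\ref{rem: schoen} gives the formula for $\chi_\sigma$. Finally, the sets $\Trop(X\cap T_J)$ are the strata of the closure of $\Trop(X)$ in tropical projective space~\cite[Theorem~6.2.18]{MS}.
\end{proof}

These are the weights of the Chern cycles of a tropical manifold in~\cite{LRS}. For hypersurfaces we can allow any regular subdivision. Call a form $f$ \emph{nondegenerate} if all its initial forms define smooth or empty subschemes of the torus. This holds if $f$ induces a unimodular triangulation, or if its leading coefficients are general. Let $f_J$ be the restriction of $f$ to $\PP^J$. For a cell $\sigma$ of $\Trop(f_J)$, let $\Vol(\sigma^*)$ be the normalized volume of the dual cell.

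\begin{corollary}\label{cor: hypersurface}
Let $n\ge2$, and let $X\subset\PP^n_K$ be defined by a nondegenerate form of degree $D\ge2$ in which every $x_i^D$ occurs. Then
$$
\Trop(X^\vee)=\sum_J(-1)^{n+1-|J|}\sum_{\sigma\subseteq\Trop(f_J)}\ \sum_{\substack{I\subseteq J\\|I|=\dim\sigma+2}}\Vol(\sigma^*)\ind(\sigma,I)\,[\sigma^I].
$$
\end{corollary}
\begin{proof}
The initial forms of $f_J$ are initial forms of $f$. So all schemes $X\cap T_J$ are sch\"on, $X$ is smooth, and $X^\vee$ is a hypersurface meeting $T^\vee$. Kouchnirenko's theorem~\cite{Kou} gives $\chi_\sigma=(-1)^{|J|-2-\dim\sigma}\Vol(\sigma^*)$. Now apply~\eqref{eq: trop dual} with $d=n-1$ and $c=1$.
\end{proof}

\begin{example}
For $n=2$, each edge contributes its negative. Each vertex $v$ contributes the three rays $-v+\R_{\ge0}e_i$, and each unbounded edge removes a line. This agrees with \cite[Theorem~1.1]{IL19}, where the opposite sign convention is used. In Example~\ref{ex: intro conic}, what remains in direction $e_i$ is the segment $[0,e_i]$ and the rays starting at $0$ and $e_i$. They add up to $2[\R_{\ge0}e_i]$.
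\hfill$\diamond$
\end{example}

\subsection*{The Role of the Boundary}
Tropical smoothness in the dense torus alone does not imply the conclusion of Corollary~\ref{cor: smooth}. On the torus of $\PP^3$, use the coordinates
$$
p=x_2/x_1,\qquad q=x_0x_2^2/x_1^3,\qquad s=x_3/x_0.
$$
Then $x_1/x_0=p^2/q$ and $x_2/x_0=p^3/q$. For $b\in\C^*$, let $X_b\subset\PP^3_K$ be the closure of the surface
$$
s=1+t(q+q^{-1})-p\,(q-b).
$$

\begin{proposition}\label{prop: counterexample}
In the dense torus, all $X_b$ are tropically smooth and have the same tropicalization. However, $\Trop(X_1^\vee)\ne\Trop(X_2^\vee)$ as tropical cycles.
\end{proposition}
\begin{proof}
The valuations of the coefficients do not depend on $b$. The Newton polytope is a pyramid of height one with apex $s$. Its base is divided into the unimodular triangles $\{1,p,pq\}$, $\{1,pq,q\}$ and $\{1,p,q^{-1}\}$. This proves the first claim.

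The degree of the map $[z_1:z_2:z_3]:\cN_{X_b}\dashrightarrow\PP^2$ is the number of critical points of $z_1p^2/q+z_2p^3/q+s$ in the $(p,q)$-torus, for general $z_1,z_2\in K$. These points are reduced, and they are given by
$$
2z_1p+3z_2p^2=q(q-b),\qquad z_1p^2+z_2p^3+pq^2=t(q^2-1).
$$
This conic and cubic have no common point at infinity or on $q=0$. They meet on $p=0$ only if $b^2=1$, and then transversely at $(0,b)$. By B\'ezout's theorem, the degree is $6$ for $b=2$ and $5$ for $b=1$. In both cases $X_b^\vee$ is therefore a surface birational to $\cN_{X_b}$, and these numbers are the degrees of $\Delta_{X_b}$ in $z_0$. So the two Newton polytopes have different widths in the direction $z_0$. A tropical hypersurface determines its Newton polytope up to translation.
\end{proof}

Two questions remain open. We have not computed $\Trop(\cN_X)$, which records the points of tangency and is described in~\cite{IL19,IL23} in low dimension. Also, residue characteristic zero is essential, since the integers $\ind(\sigma,I)$ in Theorem~\ref{thm: coefficients} can otherwise have positive valuation.

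\begin{problem}
Describe $\Trop(\cN_X)$ in the setting of Corollary~\ref{cor: smooth}, and find the correction to~\eqref{eq: duality} over $\overline{\Q}_p$.
\end{problem}

\section{Higher Associated Hypersurfaces and Mixed Discriminants}\label{sec: higher}

We return to Gr\"obner degenerations of an irreducible complex variety $X\subsetneq\PP^n$ of dimension $d$. For each $J$, fix a fan adapted to $\alpha_J=\Eu_X|_{T_J}$. Let $\cT_\omega^J$ be the set $\cT_\omega$ for $T=T_J$ and $S=J$. Here $\Phi_I:T_J\to T_I$ is the coordinate projection. For generic $\omega$, define the tropical intersection numbers
$$
\nu_I(\omega)=\sum_{J\supseteq I}\ \sum_{\sigma:\,(\sigma,I)\in\cT^J_\omega}\chi_\sigma\ind(\sigma,I).
$$

\begin{theorem}\label{thm: conormal}
For every $\omega$, the limit of $\cN_{t^\omega X}$ is the projectivization of
$$
(-1)^d\sum_J\ \sum_{(\sigma,I)\in\cT_\omega^J}\CC\bigl(\Phi_{I!}\ini_\sigma\alpha_J\bigr).
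$$
For generic $\omega$, it equals $\sum_Lm_L\,[\cN_{\PP^L}]$ with $m_L=\sum_{I\supseteq L}(-1)^{d+1-|I|}\,\nu_I(\omega)$.
\end{theorem}
\begin{proof}
We have $\Lambda_X=(-1)^d\sum_J\CC(\Phi_{J!}\alpha_J)$. Apply~\eqref{eq: finite} and~\eqref{eq: generic} to each term.
\end{proof}

Only finitely many cycles occur here, and $\omega$ merely selects among them. Let $Q_k(X)$ be the Chow polytope of the signed $k$-cycle $(-1)^k\sum_J\Phi_{J*}P_k(\CC(\alpha_J))$. It is a formal Minkowski difference of polytopes. By~\eqref{eq: chow initial} and linearity, its vertex for the weight $\omega$ is $\sum_{|I|=k+1}\nu_I(\omega)\,e_I$. So it depends only on the $k$-dimensional part of $\mathbf c(X)$.

Recall that the higher associated variety $\mathcal Z_i(X)$ is the closure of the set of linear spaces of codimension $d-i+1$ that pass through a smooth point $x\in X$ and meet $T_xX$ in dimension at least $i$. The values $i=0,1,d$ give the Chow form, the Hurwitz form and $\Delta_X$.

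\begin{corollary}\label{cor: higher}
If $\mathcal Z_i(X)$ is a hypersurface, the weight polytope of its equation is
$$
\sum_{k=d-i}^d(-1)^{d-k}\binom{k}{d-i}\,Q_k(X).
$$
In particular, the Newton polytope of $\Delta_X$ is $Q_d(X)-Q_{d-1}(X)+\dots+(-1)^dQ_0(X)$.
\end{corollary}
\begin{proof}
By \cite[Theorem~5.2]{BB}, a component $m\,[\cN_Z]$ of the limiting conormal cycle contributes $m\,[\mathcal Z_{i-d+\dim Z}(Z)]$ to the limit of $\mathcal Z_i(X)$ if that variety is a hypersurface, and nothing otherwise. The only associated hypersurface of $\PP^L$ is its Chow hypersurface $\{p_L=0\}$. So the initial form for generic $\omega$ is $\prod_{|L|=d-i+1}p_L^{m_L}$. Insert the formula for $m_L$. For $|I|=k+1$, the vectors $e_L$ with $L\subseteq I$ and $|L|=d-i+1$ sum to $\binom k{d-i}e_I$. This gives the claim.
\end{proof}

For smooth toric $X$, the case $i=d$ is in \cite[Ch.~11]{GKZ}, and the case $i=1$ is due to Sano~\cite{San}.

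\subsection*{Mixed Systems}
Let $U\subseteq T$ be irreducible and closed. Split $[n]$ into nonempty blocks $S_1,\dots,S_m$, and consider the equations $\sum_{i\in S_j}z_iy^{a_i}=0$ on $U$, for $j=1,\dots,m$. The horizontally parametrized systems of \cite[Sec.~6]{BB} take this form once we remove the zeros of the prescribed polynomials and add these polynomials as coordinates.

Let $T'=(\C^*)^m/\C^*$, with homogeneous coordinates $v_j$. For nonempty $I_j\subseteq S_j$, let $E(\Lambda;I_1,\dots,I_m)$ be the principal determinant of $\Lambda\times\Lambda_{T'}$ for the characters $y^{a_i}v_j/v_1$ with $i\in I_j$. If the resulting Cayley map is generically finite on $U\times T'$, the discriminant of its image divides $E(\Lambda_U;S_1,\dots,S_m)$ by Remark~\ref{rem: prime factorization}. For square systems without base points, this factor is the mixed discriminant \cite[Theorem~6.4]{BB}. The next result needs neither equal supports nor a Khovanskii basis.

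\begin{corollary}\label{cor: mixed}
For every $\omega$, we have
$$
\ini_\omega E(\Lambda_U;S_1,\dots,S_m)=\prod_{u\in N_\Q}E\bigl(\ini_u\Lambda_U;\,S_1(u),\dots,S_m(u)\bigr).
$$
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm: limit} on $T\times T'$. The initial degeneration at $(u,u')$ is $\ini_u\Lambda_U\times\Lambda_{T'}$. If the minimizing indices miss a block, a positive-dimensional subtorus of $T'$ is contracted, and the factor is $1$. For each $u$, exactly one $u'$ makes them meet all blocks. They then form the set $S_1(u)\cup\dots\cup S_m(u)$.
\end{proof}

\end{document}
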